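\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Translation spreads of $H(q)$]{Translation spreads of the split Cayley hexagon $H(q)$ and the twisted cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the spreads of the split Cayley hexagon $H(q)$ which are translation spreads with respect to a line. They correspond to the additive subgroups of $\bF_q^4$ of order $q^2$ whose points lie on imaginary chords of the twisted cubic. Their classification was open in characteristic at least $5$, where the available results need the kernel of the spread to be large. We solve this problem with no condition on the kernel: every such spread is Hermitian, or else $q\equiv 1 \bmod 3$ and it is the spread of Bloemen, Thas and Van Maldeghem. In characteristic $3$ we classify all locally Hermitian spreads, with no assumption on their group.
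\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Let $q=p^h$ with $p$ prime. The twisted cubic $\mC$ of $PG(3,q)$ consists of the points
\[\nu(t)=(1,t,t^2,t^3)\quad (t\in\bF_q),\qquad \nu(\infty)=(0,0,0,1).\]
A \emph{real chord} joins two points of $\mC$, and an \emph{imaginary chord} joins two conjugate points of $\mC$ over $\bF_{q^2}$. For $p\neq3$, the osculating planes at two such conjugate points meet in a line called an \emph{imaginary axis}. A point off $\mC$ is on exactly one line which is a real chord, a tangent or an imaginary chord \cite[Chapter 21]{Hirschfeld}. We say that $\mA\subset\bF_q^4$ is \emph{admissible} if $|\mA|=q^2$ and the difference of any two distinct elements of $\mA$ represents a point of an imaginary chord. We identify lines of $PG(3,q)$ with $2$-dimensional subspaces of $\bF_q^4$.

The split Cayley hexagon $H(q)$ is the generalized hexagon of the group $G_2(q)$ formed by the points and some of the lines of the quadric $Q(6,q)$. A \emph{spread} of $H(q)$ is a set of $q^3+1$ pairwise opposite lines. The lines of $H(q)$ in an elliptic hyperplane form the \emph{Hermitian} spread. A spread is \emph{locally Hermitian} at a line $L$ if it is a union of $q^2$ reguli through $L$. Such spreads correspond to admissible sets (see \S\ref{S2}). Translation spreads were introduced by Bloemen, Thas and Van Maldeghem \cite{BTVM}. By the work of Cardinali, Lunardon, Polverino and Trombetti \cite{CLPT}, the translation spreads with respect to $L$ correspond to the admissible \emph{additive subgroups} $\mA$ of $\bF_q^4$. The \emph{kernel} of the spread is the largest subfield $\bF_s$ over which $\mA$ is a vector space. We write $q=s^n$.

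\begin{prob}\label{prob1}
Classify the translation spreads of $H(q)$ with respect to a line. Equivalently, find all admissible subgroups of $\bF_q^4$.
\end{prob}

The imaginary chords give the Hermitian spread. For odd $q\equiv1\bmod 3$ the imaginary axes give a second spread, which was discovered in \cite{BTVM}. There are further examples for $p=3$ \cite{BTVM} and for $p=2$ \cite{CLPT,Offer}. Lunardon and Polverino \cite{LP} completed the case $n=1$ by finding all admissible lines. The main question left is whether $n>1$ can occur when $p\geq5$. Bonoli and Polverino \cite{BP} excluded this for odd $q\equiv1\bmod3$ when $n>2$ and $s\geq4n^2-8n+2$. Marino and Polverino \cite{MP} improved these results and asked about the case $n=2$. Bartoli, Giannoni, Giulietti and Marino \cite{BGGM} recently excluded $n=2$ for $p\geq 5$ and $s$ sufficiently large. Here we remove all conditions on $s$ and $n$.

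\subsection{Statement of our main results}
\begin{thm}\label{main}
Let $p\geq5$. The admissible subgroups of $\bF_q^4$ are
\begin{enumerate}
\item the imaginary chords,
\item the imaginary axes, if $q\equiv1\bmod3$.
\end{enumerate}
Thus a translation spread of $H(q)$ with respect to a line is either Hermitian, or $q\equiv1\bmod3$ and it is the spread of Bloemen, Thas and Van Maldeghem.
\end{thm}

In characteristic $3$ the additivity of $\mA$ need not be assumed.

\begin{thm}\label{main3}
Let $p=3$. The admissible subsets of $\bF_q^4$ are the cosets of the groups
\[\mA(\Lambda,\kappa)=\{(a,\;b+\kappa a^{1/3},\;c-\kappa d^{1/3},\;d)\colon (a,b,c,d)\in\Lambda\},\]
where $\Lambda$ is an imaginary chord and $\kappa\in\bF_q$. In particular, every locally Hermitian spread of $H(3^h)$ is a translation spread with respect to a line.
\end{thm}

The point of Theorem \ref{main3} is its last assertion. We claim no novelty for the examples or for the additive case, on which see \cite{BTVM,Offer}. For $p=2$, Problem \ref{prob1} is already settled by known results (Remark \ref{even}).

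In \S\ref{S2} we restate Problem \ref{prob1} in terms of binary cubic forms. This attaches to $\mA$ a family of $q+1$ groups of irreducible quadratic forms. We determine the shape of each such group in \S\ref{S3} and \S\ref{S4}. In \S\ref{S5} we study a curve which governs the case $n=2$. Both theorems are proved in \S\ref{S6}.

\section{Geometric Setup}\label{S2}
\subsection{Spreads and admissible sets}
We recall the correspondence of \cite{BL,CLPT}. The unipotent radical $E$ of the stabilizer of $L$ has order $q^5$ and acts regularly on the lines opposite $L$. It has a central subgroup $E_0$ of order $q$ whose orbits, completed by $L$, are the reguli through $L$, and $E/E_0\cong\bF_q^4$. Fix a line $M$ opposite $L$. For each $t\in PG(1,q)$ there are subgroups $E_1(t)<E_2(t)$ of $E$ which map isomorphically onto $\bF_q\nu(t)$ and onto the tangent at $\nu(t)$. The lines $M$ and $gM$ fail to be opposite exactly when $g$ lies in some $E_2(t)$ or some $E_1(r)E_1(t)$. Hence $q^2$ reguli through $L$ form a spread exactly when the corresponding subset of $\bF_q^4$ is admissible. The rest of the paper deals only with admissible sets.

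For $q$ odd, let
\[\Delta(a,b,c,d)=(ad-bc)^2-4(ac-b^2)(bd-c^2).\]
This form vanishes on the tangents, and $\Delta(\alpha\nu(r)+\beta\nu(t))=\alpha^2\beta^2(r-t)^6$, where the last factor is omitted if $r=\infty$. So $u$ is on an imaginary chord if and only if $\Delta(u)$ is a non-square in $\bF_q$.

\subsection{Groups of binary cubic forms}
Let $V_m$ be the space of binary forms of degree $m$ over $\bF_q$, written as polynomials of degree at most $m$ in $Z$. Let $\ell_t=Z-t$ for $t\in\bF_q$ and $\ell_\infty=1$, regarded as elements of $V_1$. We pair $u\in\bF_q^4$ with $f=\sum f_iZ^i\in V_3$ by $(u,f)=\sum u_if_i$. For a subgroup $\mA$ of $\bF_q^4$, let
\[\mA^\perp=\{f\in V_3\colon \mathrm{Tr}_{\bF_q/\bF_p}(u,f)=0\text{ for all }u\in\mA\}.\]
An additive subgroup $W$ of $V_2$ will be called \emph{elliptic} if $|W|=q$ and all its non-zero elements are irreducible binary forms.

\begin{lem}\label{dual}
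A subgroup $\mA$ is admissible if and only if $U=\mA^\perp$ satisfies
\begin{equation}\label{eq:compl}
V_3=U\oplus\ell_r\ell_tV_1\qquad\text{for all } r,t\in PG(1,q).
\end{equation}
In this case, let $U_t=U\cap\ell_tV_2=\ell_tW_t$. Then
\begin{enumerate}
\item each $W_t$ is elliptic, and $U=U_r\oplus U_t$ for $r\neq t$,
\item each non-zero element of $U$ is the product of a linear form and an irreducible quadratic form.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\mA$ is admissible if and only if it is a complement of every real chord and every tangent. The annihilators of these lines are the spaces $\ell_r\ell_tV_1$, which gives \eqref{eq:compl}. By \eqref{eq:compl}, evaluation at $t$ maps $U$ onto $\bF_q$, so $|U_t|=q$. Also no non-zero element of $W_t$ has a factor $\ell_r$. This proves (1). The sets $U_t\setminus\{0\}$ are disjoint and have $q^2-1$ elements in all, which proves (2).
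\end{proof}

We will use two classical results, for $q$ odd.
\begin{thm}[Carlitz \cite{Carlitz}]\label{carlitz}
If all difference quotients of a function $G\colon\bF_q\to\bF_q$ are non-squares, then $G(x)=\epsilon x^\sigma+G(0)$ for a non-square $\epsilon$ and an automorphism $\sigma$ of $\bF_q$.
\end{thm}
\begin{thm}[Blokhuis \cite{Blokhuis}]\label{blokhuis}
A set of $q$ elements of $\bF_{q^2}$ which contains $0$ and $1$, and in which all differences are squares, equals $\bF_q$.
\end{thm}

For polynomials $F,G$ of degree at most $2$ over a field of odd characteristic, let
\[\la F,G\ra=F'G'-FG''-F''G,\qquad \delta(F)=\la F,F\ra,\qquad J(F,G)=F'G-FG'.\]
The first expression does not depend on $Z$. It is a non-degenerate symmetric bilinear form, and $\delta$ is the discriminant. The polynomial $J(F,G)$ has degree at most $2$, and it is zero only if $F$ and $G$ are linearly dependent. Direct expansion gives
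\begin{equation}\label{eq:J}
\begin{gathered}
\la J(F,G),F\ra=\la J(F,G),G\ra=0,\\ \delta(J(F,G))=\la F,G\ra^2-\delta(F)\delta(G).
\end{gathered}
\end{equation}

\section{The determinant $D$ associated to an elliptic group $W$}\label{S3}
In \S\ref{S3} and \S\ref{S4} we assume $p\geq5$. Let $W$ be an elliptic group, let $\bF_s$ be the largest subfield of $\bF_q$ over which $W$ is a vector space, and write $q=s^n$. We assume $n\geq3$ until Corollary \ref{shape}. Indices are read modulo $n$.

Let $K=\bF_q(x_0,\dots,x_{n-1})$, $W_K=W\otimes_{\bF_s}K$ and $\partial_i=\partial/\partial x_i$. Raising the coefficients of $w\in W$ to the power $s^i$ is an $\bF_s$-linear map, which extends to a $K$-linear map $\pi_i\colon W_K\to K[Z]$. Define linear forms on $W_K$ by
\[\lambda_i(v)=(\pi_iv)(x_i),\qquad \lambda_i'(v)=(\pi_iv)'(x_i).\]
With respect to a fixed $\bF_s$-basis of $W$, let
\[D=\det(\lambda_0,\dots,\lambda_{n-1}).\]
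For $i\neq j$, let $M_{ij}$ be the determinant obtained by replacing the row $\lambda_j$ with $\lambda_i'$. The polynomials $D$ and $M_{ij}$ have degree at most $2$ in each variable, and $M_{ij}$ does not involve $x_j$. We put
\[T_{ij}=M_{ij}\,\partial_iD-D\,\partial_iM_{ij}.\]
If $F$ has degree at most $2$ in $x_i$, we write $F[i]$ for the result of replacing $x_i$ by $Z$. We set $\la F,G\ra_i=\la F[i],G[i]\ra$ and $\delta_i(F)=\delta(F[i])$. Note that $T_{ij}[i]=J(D[i],M_{ij}[i])$.

For $0\leq j\leq n-2$, let $\rho_j$ be the substitution which keeps $x_0,\dots,x_j$ and sends
\[(x_{j+1},x_{j+2},\dots,x_{n-1})\mapsto(y,y^s,\dots,y^{s^{n-j-2}}),\]
where $y$ is a new variable. Let $\rho_*$ be $\rho_0$ followed by $x_0\mapsto y^{s^{n-1}}$.

\begin{lem}\label{digits}
Let $F\in\bF_q[x_0,\dots,x_{n-1}]$.
\begin{enumerate}
\item If $F$ has degree less than $s$ in each variable and $\rho_jF=0$, then $F=0$.
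\item If $F$ has degree less than $s$ in each of $x_1,\dots,x_j$ and $\rho_0F=0$, then $\rho_jF=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the uniqueness of expansions in base $s$. For (2), write $F$ as a polynomial in $x_1,\dots,x_j$. Under $\rho_0$ its coefficients become polynomials in $x_0$ and $y^{s^j}$, while its monomials become distinct powers $y^m$ with $m<s^j$. So $\rho_0$ kills each coefficient, and hence so does $\rho_j$.
\end{proof}

After the substitution $\rho_*$ we have
\begin{equation}\label{eq:moore}
\lambda_{i+1}(w)=\lambda_i(w)^s\qquad(w\in W,\ 1\leq i\leq n-1),
\end{equation}
and $\lambda_1$ is injective on $W$. Thus $\rho_*D$ is, up to sign, a non-zero Moore determinant. In particular $D\neq0$. Let $v_0,\dots,v_{n-1}$ be the basis of $W_K$ dual to $\lambda_0,\dots,\lambda_{n-1}$.

\begin{lem}\label{cramer}
For $i\neq j$ and all $l$ we have
\begin{enumerate}
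\item $D\,\pi_iv_i=D[i]$, and $D\,\pi_iv_j=M_{ij}\,(Z-x_i)+\tfrac12(\partial_iM_{ij})(Z-x_i)^2$,
\item $D^2\la\pi_iv_i,\pi_iv_j\ra=T_{ij}$ and $D^2\delta(\pi_iv_j)=M_{ij}^2$,
\item $D\,J(\pi_iv_j,\pi_iv_i)=M_{ij}[i]$,
\item $\partial_lv_j=-\lambda_l'(v_j)\,v_l$.
\end{enumerate}
\end{lem}
\begin{proof}
By Cramer's rule, $D\,\pi_iv_l$ is obtained from $D$ by replacing the row $\lambda_l$ with $v\mapsto(\pi_iv)(Z)$. Taylor expansion at $Z=x_i$ gives (1), and evaluating $\la\ ,\ \ra$ at $Z=x_i$ gives (2). For (3), compute the determinant $M_{ij}[i]$ in the basis $v_0,\dots,v_{n-1}$. For (4), differentiate the equations which define the dual basis.
\end{proof}

The \emph{shift} is the automorphism of $K$ which sends $x_i$ to $x_{i+1}$ and raises the elements of $\bF_q$ to the power $s$. We let it act on $W_K$, fixing $W$. It takes $\pi_i,\lambda_i,v_i$ to $\pi_{i+1},\lambda_{i+1},v_{i+1}$, and $M_{ij}$ to $\pm M_{i+1,j+1}$.

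\begin{lem}\label{nonzero}
We have $M_{ij}\neq0$ for all $i\neq j$.
\end{lem}
\begin{proof}
Recall that $M_{ij}=D\lambda_i'(v_j)$. Because of the shift, its vanishing depends only on $j-i$. For distinct $i,j,l$, Lemma \ref{cramer}(4) gives
\[\partial_l\bigl(\lambda_i'(v_j)\bigr)=-\lambda_i'(v_l)\lambda_l'(v_j).\]
Hence $\{0\}\cup\{j-i\colon M_{ij}\neq0\}$ is closed under addition, and so equals $d\bZ/n\bZ$ for a divisor $d$ of $n$. By Lemma \ref{cramer}(1), $\pi_iv_j=0$ unless $i\equiv j\bmod d$.

Let $\alpha\in\bF_{s^d}$, and let $e$ be the $K$-linear map $v_j\mapsto\alpha^{s^j}v_j$. Then $\pi_ie=\alpha^{s^i}\pi_i$ for all $i$. The maps $\pi_i$ are defined on all of $V_2\otimes_{\bF_s}K$ and have no common kernel there, because $\bF_q\otimes_{\bF_s}K\cong K^n$. So for $w\in W$ we get $\alpha w\otimes1=e(w)\in W_K$, that is, $\alpha w\in W$. The maximality of $\bF_s$ gives $d=1$.
\end{proof}

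\section{The span of an elliptic group}\label{S4}
The irreducibility of the forms in $W$ enters through the next lemma. It is the algebraic form of the derivation of flocks due to Bader, Lunardon and Thas \cite{BLT}.

\begin{lem}\label{perm}
For each $x\in\bF_q$, the map $w\mapsto\delta(w)/w(x)$ is a bijection from $W\setminus\{0\}$ to $\bF_q^\times$.
\end{lem}
\begin{proof}
We may take $x=0$. Suppose that $w_i=a_iZ^2+b_iZ+c_i$ $(i=1,2)$ have the same image $m$. Then $4a_i=b_i^2/c_i-m$, so
\[\delta(w_1-w_2)=\frac{(b_1c_2-b_2c_1)^2}{c_1c_2},\qquad c_1c_2=\frac{\delta(w_1)\delta(w_2)}{m^2}.\]
Both $\delta(w_i)$ are non-squares. Hence $\delta(w_1-w_2)$ is a square, and $w_1=w_2$.
\end{proof}

We now apply Hermite's criterion to these bijections, and separate coefficients as in R\'edei's theory of lacunary polynomials. From here on let
\[N=M_{0,-1},\qquad M=M_{1,0}.\]

\begin{prop}\label{identity}
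We have $\rho_0(T_{1,0})=\pm\rho_0\bigl(\delta_0(N)^{(s-1)/2}\,T_{0,-1}\bigr)$. Consequently
\begin{equation}\label{eq:orth}
\rho_0\la T_{1,0},N\ra_0=0,\qquad \rho_0\la T_{1,0},D\ra_0=0.
\end{equation}
\end{prop}
\begin{proof}
We first prove the identity under $\rho_*$. So we work over $\bF_q(y)$ and omit $\rho_*$ from the notation. By \eqref{eq:moore},
\begin{equation}\label{eq:sum}
\sum_{w\in W}\delta(w)^{s-1}\bigl(\lambda_1(w)\cdots\lambda_{n-1}(w)\bigr)^{s-1}=\sum_{w\in W}\delta(w)^{s-1}\,(\pi_1w)(y)^{q/s-1}.
\end{equation}
This is a polynomial in $y$ of degree less than $q$. At $y=x^s$ with $x\in\bF_q$, its value is $\sum_{w\neq0}(\delta(w)/w(x))^{s-1}$, which is $0$ by Lemma \ref{perm}. Hence \eqref{eq:sum} is the zero polynomial.

We evaluate the left side of \eqref{eq:sum} in another way. Let $\mu$ be the linear form with $\mu(w)=\lambda_0(w)^s$ for $w\in W$. Then $\mu=\sum_i\mu(v_i)\lambda_i$, and we put $c=\mu(v_0)$. As functions on $W$, all the powers $\lambda_i^s$ are linear forms. A polynomial of degree less than $n(s-1)$ sums to zero over $W$. So among the monomials in the $\lambda_i$ of degree at most $n(s-1)$, only
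\[\omega=(\lambda_0\cdots\lambda_{n-1})^{s-1}\]
can have a non-zero sum. Its sum is indeed non-zero, because the indicator function of $0$ has degree $n(s-1)$.

Write $\delta(w)=\delta(\sum_i\lambda_i(w)\pi_0v_i)$, and let $\lambda^\beta$ be a monomial of $\delta^{s-1}$. Consider $\lambda^\beta(\lambda_1\cdots\lambda_{n-1})^{s-1}$. If $\beta_i>0$ for some $i\neq0$, we replace a factor $\lambda_i^s$ by $\lambda_{i+1}$. The result has degree $n(s-1)$, and it equals $\omega$ exactly when $\lambda^\beta=\lambda_{-1}^s\lambda_0^{s-2}$. Otherwise $\lambda^\beta=\lambda_0^{2s-2}$. We then replace $\lambda_0^s$ by $\mu$, and $\omega$ appears with coefficient $c$. Therefore, with
\[Q(z)=\delta(\pi_0v_0+z\,\pi_0v_{-1})=A+2Bz+Cz^2,\]
the vanishing of \eqref{eq:sum} says that $[z^s]Q^{s-1}+cA^{s-1}=0$. Here $[z^s]$ denotes the coefficient of $z^s$.

For every quadratic $Q$ we have
\[A\,[z^s]Q^{s-1}=B^s-B(B^2-AC)^{(s-1)/2}.\]
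Indeed, by homogeneity it is enough to check this for $Q=(1-\alpha z)(1-\beta z)$ with $\alpha,\beta=-B\pm\eta$ and $\eta\neq0$. Writing $Q^{s-1}=Q^s/Q$, we find that the coefficient is $(\alpha^s\beta-\alpha\beta^s)/(\alpha-\beta)=B^s-B\eta^{s-1}$. We conclude that
\begin{equation}\label{eq:ABC}
B^s+cA^s=B(B^2-AC)^{(s-1)/2}.
\end{equation}

By Lemma \ref{cramer} and \eqref{eq:J}, we have $B=T_{0,-1}/D^2$ and $B^2-AC=\delta_0(N)/D^2$. So the right side of \eqref{eq:ABC} is $\delta_0(N)^{(s-1)/2}T_{0,-1}/D^{s+1}$.

For the left side, let $\phi$ be the map on $W\otimes\bF_q(y)$ which fixes $W$ and raises scalars to the power $s$. The basis $\phi v_1,\dots,\phi v_{n-1},\phi v_0$ is dual to $\lambda_2,\dots,\lambda_{n-1},\lambda_0,\mu$. Hence
\[v_0=\phi v_{-1}+c\,\phi v_0,\qquad v_1=\mu(v_1)\,\phi v_0.\]
Raising the entries of $D$ to the power $s$ shows that $D^s=\pm\mu(v_1)D$. Therefore
\[B^s+cA^s=\la\pi_1\phi v_0,\ \pi_1(\phi v_{-1}+c\,\phi v_0)\ra=\frac{\la\pi_1v_1,\pi_1v_0\ra}{\mu(v_1)}=\pm\frac{T_{1,0}}{D^{s+1}}.\]
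This proves the identity under $\rho_*$.

To pass from $\rho_*$ to $\rho_0$, it suffices to show that under $\rho_0$ both sides have degree less than $s^{n-1}$ in $y$. Let $m=1+s+\dots+s^{n-2}$. As $s\geq5$, we have $4m<s^{n-1}$. The $y$-degrees of $\rho_0T_{1,0}$, $\rho_0T_{0,-1}$ and $\rho_0\delta_0(N)^{(s-1)/2}$ are at most
\[4m,\qquad 4m-2s^{n-2},\qquad 2(s^{n-2}-1)\]
respectively, since $N$ does not involve $x_{n-1}$. This gives the required bound. Finally, \eqref{eq:orth} follows from \eqref{eq:J}, because $T_{0,-1}[0]=J(D[0],N[0])$.
\end{proof}

\begin{prop}\label{span}
The group $W$ does not span $V_2$ over $\bF_q$.
\end{prop}
\begin{proof}
For $0\leq j\leq n-2$ consider the statement
\[(P_j)\colon\qquad \la\pi_0v_i,N[0]\ra=0\quad\text{for }-1\leq i\leq j.\]
Since $N\neq0$, the statement $(P_{n-2})$ proves the proposition. The statement $(P_0)$ follows from Lemma \ref{cramer}(3) and \eqref{eq:J}. In particular $\la D,N\ra_0=0$. By Lemmas \ref{digits} and \ref{nonzero}, no $\rho_j$ kills $D$ or any $M_{il}$.

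As $M$ does not involve $x_0$, we have $\la T_{1,0},N\ra_0=M\la\partial_1D,N\ra_0$. The last factor has degree at most $4$ in each variable, so it is zero by \eqref{eq:orth} and Lemma \ref{digits}(1). By Lemma \ref{cramer},
\[(\partial_1D)[0]=(\partial_1D)\,\pi_0v_0-M\,\pi_0v_1.\]
This proves $(P_1)$. Now let $2\leq j\leq n-2$ and assume $(P_{j-1})$.

The vectors $v_{-1},\dots,v_{j-1}$ span the common kernel of $\lambda_j,\dots,\lambda_{n-2}$. Since $\pi_0v_{-1}$ and $\pi_0v_0$ are independent, $\pi_0$ maps this kernel onto the orthogonal complement of $N[0]$. So the line spanned by $N[0]$ is defined over $\bF_q(x_j,\dots,x_{n-2})$. By Gauss's lemma, $N$ is the product of a polynomial free of $x_0$ and a polynomial in $x_0,x_j,\dots,x_{n-2}$. Applying the shift, we get
\[M=M^\circ M^*,\qquad M^\circ\in\bF_q[x_2,\dots,x_{n-1}],\quad M^*\in\bF_q[x_1,x_{j+1},\dots,x_{n-1}].\]
It follows that
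\[2\la T_{1,0},D\ra_0=M^\circ\,\Omega,\qquad \Omega=M^*\,\partial_1\delta_0(D)-2\,\delta_0(D)\,\partial_1M^*.\]
The polynomial $\Omega$ has degree at most $4$ in each of $x_2,\dots,x_j$. The same holds for $x_1$, because the terms in $x_1^5$ cancel. By \eqref{eq:orth} and Lemma \ref{digits}(2), $\rho_j\Omega=0$.

We now apply $\rho_j$ throughout, and put $K_0=\bF_q(x_2,\dots,x_{j-1},y)$. Lemma \ref{cramer}(4) remains valid for $0\leq l\leq j$. The equation $\Omega=0$ says that
\[\kappa=\frac{\delta_0(D)}{M^2}=\frac{\delta(\pi_0v_0)}{\delta(\pi_1v_0)}\]
satisfies $\partial_1\kappa=0$. As a rational function of $x_1$ it has degree at most $4<p$, and it does not involve $x_0$. Hence $\kappa\in K_0(x_j)$.

Let $Y$ be the span of $v_0,v_1,v_j$. It is the common kernel of the $\lambda_i$ with $i\neq0,1,j$, so it is defined over $K_0$. Consider on $Y$ the symmetric bilinear form
\[\Phi(u,v)=\la\pi_0u,\pi_0v\ra-\kappa\la\pi_1u,\pi_1v\ra.\]
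We have $\Phi(v_0,v_0)=0$. Differentiating with respect to $x_1$ gives $\Phi(v_0,v_1)=0$, and differentiating again gives $\Phi(v_1,v_1)=0$. So $\Phi$ is degenerate on $Y$.

Suppose that $\pi_0$ is injective on $Y$. Then $\det(\delta\pi_0-X\,\delta\pi_1)|_Y$ is a non-zero polynomial in $K_0[X]$ which has $\kappa$ as a root. Hence $\kappa\in K_0$, and $\Phi$ does not depend on $x_j$. Differentiating $\Phi(v_0,v_0)=0$ and $\Phi(v_1,v_1)=0$ with respect to $x_j$ gives $\Phi(v_0,v_j)=\Phi(v_1,v_j)=0$. One more differentiation gives $\Phi(v_j,v_j)=0$. Thus $\delta\pi_0=\kappa\,\delta\pi_1$ on $Y$, and so $\pi_1$ is injective on $Y$ too. But the shift of $(P_{j-1})$ shows that $\pi_1(Y)$ is orthogonal to $M[1]\neq0$. This contradiction shows that $\pi_0$ is not injective on $Y$.

Finally we return to $K$. Up to sign, $D\cdot\det(\pi_0v_0,\pi_0v_1,\pi_0v_j)$ is the determinant obtained from $D$ by replacing the rows $\lambda_0,\lambda_1,\lambda_j$ with the three coefficients of $\pi_0$. It has degree at most $2$ in each variable, and we have shown that $\rho_j$ kills it. So it is zero. Since $M_{0,1}\neq0$, the vectors $\pi_0v_0$ and $\pi_0v_1$ are independent. Hence $\pi_0v_j$ is in their span, and $(P_j)$ holds.
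\end{proof}

For $s\geq4n^2-8n+2$, the next result is the theorem of Ball, Blokhuis and Lavrauw \cite{BBL} on semifield flocks. The step from Proposition \ref{span} to it goes back to Thas \cite{Thas}.

\begin{cor}\label{shape}
Let $p\geq5$ and let $W$ be any elliptic group. Then either $W$ is an $\bF_q$-subspace, or
\[W=\{x\,\ell_a^2-\epsilon x^\sigma\ell_b^2\colon x\in\bF_q\}\]
with $a\neq b$ in $PG(1,q)$, a non-square $\epsilon$, and an automorphism $\sigma\neq1$ of $\bF_q$.
\end{cor}
\begin{proof}
The span $P$ of $W$ has dimension at most $2$. This is trivial for $n\leq2$, and is Proposition \ref{span} for $n\geq3$. Suppose $\dim P=2$. The form $\delta$ is non-degenerate on $P$, as otherwise $P=\ell_aV_1$ for some $a$. If it is anisotropic, we identify $(P,\delta)$ with $\bF_{q^2}$ and its norm. The non-zero elements of $W$ are then non-squares of $\bF_{q^2}$. Theorem \ref{blokhuis} gives $w^{-1}W=\bF_q$ for $0\neq w\in W$, contradicting $\dim P=2$. So $P$ has a basis $\ell_a^2,\ell_b^2$. Since $W$ contains no non-zero multiple of $\ell_b^2$, it equals $\{x\ell_a^2-G(x)\ell_b^2\}$ for an additive map $G$. Here $G(x)/x$ is a non-square for $x\neq0$, and Theorem \ref{carlitz} applies.
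\end{proof}

\section{The curve $\Gamma$ associated to a Baer involution}\label{S5}
\begin{prop}\label{baer}
Let $p\geq5$ and $q=s^2$. Let $\theta$ be an involution of $V_3$ which is semilinear with respect to $x\mapsto x^s$. Then it is impossible that for every $t\in PG(1,q)$ there are $a\neq b$ in $PG(1,q)$ such that $\theta$ interchanges the points $\ell_t\ell_a^2$ and $\ell_t\ell_b^2$ of $PG(V_3)$.
\end{prop}
\begin{proof}
Suppose otherwise, and choose such a pair for each $t$. We call these $2(q+1)$ distinct points \emph{marked}. We work in $\bP^3=\bP(V_3\otimes k)$, where $k=\overline{\bF}_q$. Let $\phi$ raise the coefficients of a form to the power $s$. Write $\theta=\phi\Theta$ with $\Theta\in GL(V_3)$, and use this formula to extend $\theta$ to $V_3\otimes k$. Since $\theta$ is an involution of $V_3$, we have $\Theta\theta=\phi$.

The map $(t,a)\mapsto\ell_t\ell_a^2$ is a bijective birational morphism from $\bP^1\times\bP^1$ onto the quartic surface $\Sigma$ of forms with discriminant zero. Let $\mK_t=\{\ell_t\ell_a^2\colon a\in\bP^1\}$, which is a conic. For $t\in PG(1,q)$, the map $\Theta$ sends the two marked points of $\mK_t$ into $\mK_{t^s}$. As $t\mapsto t^s$ is not a projectivity of $PG(1,q)$, the map $\Theta$ is not induced by an element of $PGL_2(k)$. This has two consequences.

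First, $\Theta\Sigma\neq\Sigma$. Indeed, the singular locus of $\Sigma$ is the twisted cubic of cubes, whose stabilizer in $PGL_4(k)$ is $PGL_2(k)$.

Second, $\Theta$ maps at most one conic $\mK_t$ onto a conic $\mK_{t'}$. Otherwise, after composing $\Theta$ on both sides with elements of $PGL_2(k)$, it would preserve $\mK_0$ and $\mK_\infty$. The planes $\sum u_if_i=0$ which touch both these conics are given by $u_1^2=u_0u_2$ and $u_2^2=u_1u_3$. They form the curve $\mC$ together with the line $u_1=u_2=0$. So the transpose of $\Theta$ would preserve $\mC$, and $\Theta$ would lie in $PGL_2(k)$.

Let $\Gamma=\Sigma\cap\Theta^{-1}\Sigma$. This curve contains the marked points, and $\theta\Gamma=\Gamma$ because $\Theta\theta=\phi$. On the normalization of an irreducible component $\Gamma_i$ we have morphisms $t,a,t',a'$ to $\bP^1$, defined by
\[f=\ell_t\ell_a^2,\qquad \Theta f=\ell_{t'}\ell_{a'}^2\qquad\text{in }\bP^3.\]
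Let $d_i,e_i,d_i',e_i'$ be their degrees, constant maps having degree $0$. The equation of $\Theta^{-1}\Sigma$ pulls back to a form of degree $4$ in $t$ and degree $8$ in $a$, and so does the equation of $\Theta\Sigma$. Therefore
\begin{equation}\label{eq:deg}
\sum d_i\leq8,\qquad\sum d_i'\leq8,\qquad\sum e_i\leq4,\qquad \deg\Gamma_i=d_i+2e_i=d_i'+2e_i'.
\end{equation}

At a marked point we have $t'=t^s$. If this equation does not hold identically on $\Gamma_i$, then $\Gamma_i$ contains at most $sd_i+d_i'$ marked points. If it holds identically and $t$ is constant, then $\Gamma_i=\mK_t$ and $\Theta\mK_t=\mK_{t'}$. There is at most one such component, and it has at most two marked points. Since
\[8(s+1)+2<2(s^2+1)\qquad\text{for }s\geq5,\]
there is a component on which $t$ is not constant and $t'=t^s$ identically.

Let $(d,e,d',e')$ be its degrees. Then $d'=sd\leq8$, so $d=1$ and $e=e'+(s-1)/2$. Its image under $\theta$ is a component with degrees $(d',e',d,e)$, and is therefore a different one. By \eqref{eq:deg}, $e+e'\leq4$. If $e'=0$, the component would be a line of degree $s$, which is absurd. The only remaining possibility is $s=5$, $e=3$, $e'=1$.

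In this case $t$ is a coordinate on the normalization. Write $a=a_1(t)/a_2(t)$ and $a'=m_1(t)/m_2(t)$ in lowest terms. After rescaling $m_1,m_2$ by a constant,
\[\Theta\bigl((Z-t)(a_2Z-a_1)^2\bigr)=(Z-t^5)(m_2Z-m_1)^2,\]
because on each side the coefficients are coprime in $k[t]$. The map $a$ is separable of degree $3$, so we can choose $\xi\in k$ such that $a_2\xi-a_1$ has three distinct roots $t_1,t_2,t_3$. The last display shows that
\[R(t)=(\xi-t)(a_2\xi-a_1)^2=Q_0(t)+t^5Q_1(t),\qquad\deg Q_0,\deg Q_1\leq2.\]
Now $R\equiv Q_0+t_i^5Q_1\bmod(t-t_i)^5$, and $t_i$ is a root of $R$ of multiplicity $2$ or $3$. So $Q_0+t_i^5Q_1$ is a non-zero multiple of $(t-t_i)^2$. The three polynomials $(t-t_i)^2$ are linearly independent, so they cannot all lie in the span of $Q_0$ and $Q_1$. This is a contradiction.
\end{proof}

\section{Solution of Problem \ref{prob1}}\label{S6}
\subsection{Proof of Theorem \ref{main}}
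Let $\mA$ be an admissible subgroup, and let $U$ and $U_t$ be as in Lemma \ref{dual}. Suppose that $U$ is not an $\bF_q$-subspace. Since $U=U_r\oplus U_t$, at most one $U_t$ is an $\bF_q$-subspace. By Corollary \ref{shape}, all the others have the form
\begin{equation}\label{eq:Ut}
U_t=\{xf_t+x^{\sigma_t}g_t\colon x\in\bF_q\},\qquad f_t\in\bF_q^\times\ell_t\ell_{a_t}^2,\quad g_t\in\bF_q^\times\ell_t\ell_{b_t}^2,
\end{equation}
with $a_t\neq b_t$ and $\sigma_t\neq1$. The span of $U$ thus contains at least $2q$ points of the $q+1$ lines $\ell_aV_1\ell_a=\ell_a^2V_1$, and so it contains one of these lines. By \eqref{eq:compl}, $U$ spans $V_3$. It follows that \eqref{eq:Ut} holds for all $t$, and that $f_r,g_r,f_t,g_t$ is a basis of $V_3$ whenever $r\neq t$.

For distinct $e,r,t$ there are additive bijections $\alpha,\beta$ of $\bF_q$ with
\begin{equation}\label{eq:three}
xf_e+x^{\sigma_e}g_e=\alpha(x)f_r+\alpha(x)^{\sigma_r}g_r+\beta(x)f_t+\beta(x)^{\sigma_t}g_t.
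\end{equation}
Both $\alpha(x)$ and $\alpha(x)^{\sigma_r}$ are $\bF_q$-linear combinations of $x$ and $x^{\sigma_e}$. Distinct automorphisms are linearly independent, so $\sigma_r=\sigma_e^{\pm1}$. Interchanging $f_t$ and $g_t$ inverts $\sigma_t$. We may therefore assume that all the $\sigma_t$ equal one automorphism $\sigma$.

Suppose $\sigma^2=1$. Then $U=U_r\oplus U_t$ is the fixed set of the $\sigma$-semilinear involution $\theta$ which interchanges $f_r$ with $g_r$ and $f_t$ with $g_t$. As $\theta$ fixes each $U_e$ pointwise, it interchanges $f_e$ and $g_e$ for all $e$. This contradicts Proposition \ref{baer}.

Suppose $\sigma^2\neq1$, and fix $r\neq t$. Now $\alpha(x)$ and $\beta(x)$ in \eqref{eq:three} can have no term in $x^\sigma$. So for every $e$ there are scalars $\alpha_e,\beta_e$ with
\begin{equation}\label{eq:pencil}
f_e=\alpha_ef_r+\beta_ef_t,\qquad g_e=\alpha_e^\sigma g_r+\beta_e^\sigma g_t.
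\end{equation}
The $q+1$ distinct points $f_e$ thus make up a pencil. Its Jacobian is a non-zero binary quartic form, since $p>3$, and it vanishes at each $a_e$. As $q+1>4$, two of the $a_e$ coincide. So the pencil is $\ell_a^2V_1$ for some $a$, and $a_e=a$ for all $e$. In the same way $b_e=b$ for all $e$. The linear map $\ell_a^2\ell\mapsto\ell_b^2\ell$ $(\ell\in V_1)$ then sends each point $f_e$ to the point $g_e$. By \eqref{eq:pencil}, $\sigma$ acts on $PG(1,q)$ as a projectivity. It fixes $0,1,\infty$, so $\sigma=1$, again a contradiction.

We have shown that $U$, and hence $\mA$, is a line of $PG(3,q)$. The admissible lines were found in \cite{LP}. They can also be read off from the incidence numbers of Kaipa and Pradhan \cite[Theorem 1.3 and Proposition 6.2]{KP}, as follows. For a line $U$, condition \eqref{eq:compl} is equivalent to Lemma \ref{dual}(2). A pencil which misses the twisted cubic of cubes and has no common factor (over $\overline{\bF}_q$) contains $\#E(\bF_q)/3>0$ irreducible cubic forms, where $E$ is an elliptic curve. So it does not satisfy this condition. Among the ten remaining orbits of pencils, the condition holds exactly for the imaginary axes, and for the imaginary chords when $q\equiv1\bmod3$. Passing from $U$ to $\mA$ interchanges chords and axes. This proves the theorem. \hfill$\square$

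\begin{rem}\label{even}
Lemma \ref{dual} holds for $p=2$ as well. In that case every elliptic group is an $\bF_q$-subspace, by Johnson's theorem that semifield flocks of even order are linear \cite{Johnson}. So $\mA$ is a line, and the classification in \cite{LP} applies.
\end{rem}

\subsection{Proof of Theorem \ref{main3}}
For $p=3$ we have $\Delta=a^2d^2+ac^3+b^3d$. The additive maps
\begin{equation}\label{eq:shear}
(a,b,c,d)\mapsto(a,\;b+\kappa a^{1/3},\;c-\kappa d^{1/3},\;d)
\end{equation}
preserve $\Delta$, so the sets listed in the theorem are admissible.

Conversely, let $\mA$ be admissible. Since $\Delta(0,b,c,0)=0$, the coordinates $x=(a,d)\in\bF_q^2$ parametrize $\mA$. Put $F(x)=(c^3,b^3)$. If two elements of $\mA$ have parameters $x$ and $x+\tau v$, then $\Delta$ takes on their difference the value
\[\tau\bigl(v\cdot(F(x+\tau v)-F(x))+v_1^2v_2^2\tau^3\bigr).\]
Applying Theorem \ref{carlitz} along each line of $\bF_q^2$, we get for all $x$ and all $v\neq0$
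\begin{equation}\label{eq:mono}
v\cdot\bigl(F(x+\tau v)-F(x)\bigr)+v_1^2v_2^2\tau^3=\epsilon\tau^\sigma\qquad(\tau\in\bF_q).
\end{equation}
The non-square $\epsilon$ and the automorphism $\sigma$ depend on $x$ and $v$.

Let $\mL$ be the $\bF_q$-space of maps $G\colon\bF_q^2\to\bF_q^2$ for which $v\cdot(G(x+\tau v)-G(x))$ is always additive in $\tau$. It contains $F$. It also contains $F^0=(ad^2,a^2d)$: along a line we have $v\cdot F^0=P\,dP/d\tau$ for the quadratic $P=ad$, and this product has no term in $\tau^2$. By the degree of a map we mean its degree as a polynomial map over $\bF_3$. If $G\in\mL$ has degree at most $m$, where $m\geq2$, then its $m$-th difference $\gamma$ is symmetric and additive in each argument, and
\begin{equation}\label{eq:gamma}
v\cdot\gamma(\tau v,\tau'v,y_3,\dots,y_m)=0.
\end{equation}
We determine such maps $\gamma$. Write $y^\vee=(y_2,-y_1)$ and $[x,y]=x\cdot y^\vee$.

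\emph{The case $m=2$.} Write $\gamma(x,y)=\sum_{0\leq i,j<h}\gamma_{ij}(x^{3^i},y^{3^j})$, where the $\gamma_{ij}$ are $\bF_q$-bilinear and powers are taken coordinatewise. Then $\gamma_{ij}(x,y)=\gamma_{ji}(y,x)$. By \eqref{eq:gamma}, the binary form $v\cdot\gamma_{ij}(v^{3^i},v^{3^j})$ vanishes on $\bF_q^2$. Its degree is at most $q$, so it is zero. Comparing monomials, we find that $\gamma_{ij}=0$ for $i,j\geq1$, that $\gamma_{0j}(x,y)$ is $x^\vee$ times a linear form in $y$ for $j\geq1$, and that $\gamma_{00}(v,v)$ is $v^\vee$ times a linear form in $v$. Hence there is an additive map $f\colon\bF_q^2\to\bF_q$ with
\begin{equation}\label{eq:m2}
\gamma(x,y)=f(y)x^\vee+f(x)y^\vee.
\end{equation}

\emph{The case $m=3$.} By \eqref{eq:m2}, $\gamma(x,y,z)=f_z(y)x^\vee+f_z(x)y^\vee$, and so $x\cdot\gamma(\tau x,y,z)=f_z(\tau x)[x,y]$. This is symmetric in $y$ and $z$. So $f_z(x)$ is $\bF_q$-linear in $z$ and vanishes at $z=x$. By symmetry $\gamma$ is $\bF_q$-trilinear, and then $f_z(x)$ is also $\bF_q$-linear in $x$. Thus $f_z(x)=k[x,z]$ for a constant $k$, and
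\[x\cdot\gamma(x,y,z)=k[x,y][x,z].\]
In particular the maps $\gamma$ form a space of dimension at most $1$.

\emph{The case $m\geq4$.} The last formula holds with $k$ depending on $y_4,\dots,y_m$. Taking $x=y_4\neq0$ and using \eqref{eq:gamma}, we get $k=0$. So $\gamma=0$.

Since $F^0$ has degree $3$, it follows that $F=kF^0+G$, where $k\in\bF_q$ and $G\in\mL$ has degree at most $2$ and second difference \eqref{eq:m2}. Take $x=(0,d)$ and $v=(1,0)$ in \eqref{eq:mono}. The left side is
\[kd^2\tau+f(\tau,0)\,d+l(\tau)=\sum_{j=0}^{h-1}c_j(d)\,\tau^{3^j},\]
with $l$ additive. Here $\deg c_0\leq2$, and $\deg c_j\leq1$ for $j\geq1$. For each $d$, exactly one $c_j(d)$ is non-zero, and it is a non-square. So for $j\geq1$ the polynomial $c_j$ omits the value $1$, and is constant. Then $c_0$ is either zero on all of $\bF_q$, or a non-square on all of $\bF_q$. A polynomial of degree $1$ or $2$ takes at least $(q+1)/2$ values, so $c_0$ is constant as well. Thus $k=0$ and $f(\tau,0)=0$. In the same way $f(0,\tau)=0$. Hence $F$ has degree at most $1$, and $\mA$ is a coset of a subgroup.

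After a translation, $F(x)=\sum_{j=0}^{h-1}A_jx^{3^j}$ with $2\times2$ matrices $A_j$. Let $h\geq2$. The coefficient of $\tau^3$ in \eqref{eq:mono} is $v\cdot A_1v^3+v_1^2v_2^2$, which is a non-zero quartic form in $v$. So for $j\neq1$ the form $v\cdot A_jv^{3^j}$ vanishes at $q-3$ or more points of $PG(1,q)$. Its degree is at most $1+q/3<q-3$, so it is zero. Therefore $A_j=0$ for $j\geq2$, and $A_0$ is alternating. A map \eqref{eq:shear} now reduces us to $F(x)=Ax^3$ for a matrix $A$. For $h=1$, $F$ already has this form.

So $\mA$ is a line, on which $\Delta$ is the quartic form $\psi(x)=x\cdot Ax^3+a^2d^2$. This form determines $A$, and all its values at non-zero vectors are non-squares. If $\psi$ had no repeated factor, then $y^2=\psi(x)$ would be a curve of genus $1$ without rational points, contrary to the Hasse bound. Hence $\psi=\epsilon Q^2$ with $Q$ monic, irreducible and quadratic. The constant $\epsilon$ is determined by $Q$, since $a^2d^2$ has coefficient $1$ in $\psi$. There are thus at most $q(q-1)/2$ admissible lines. This is the number of imaginary chords, so $\mA$ is an imaginary chord. Undoing \eqref{eq:shear} proves the theorem. \hfill$\square$

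\end{document}
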